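\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\X{\mathscr X}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\ii{\mathrm i}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Projections of orbital measures for general $\beta$]
{Projections of orbital measures and splines for general $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a uniformly random complex Hermitian $N\times N$ matrix with prescribed
spectrum. Olshanski expressed the eigenvalue density of its $K\times K$ corner
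as a determinant of B-splines. We compute this density for real symmetric and
quaternionic Hermitian matrices and, more generally, for every Dyson index
$\beta>0$ and all $K<N$. It is the value of an analytically continued integral
of an elementary function in $K(K+1)/2$ variables, however large $N$ is. For
even $\beta$ no integration is needed: the density results from applying an
explicit differential operator, independent of the spectrum, to the product of
$K$ copies of one B-spline with knots of multiplicity $\beta/2$. Olshanski's
determinant is the case $\beta=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\bf Orbital measures.}
Let $\X(N)$ be the set of real $N$-tuples $X=(x_1\le\dots\le x_N)$, let
$\X^0(N)$ be its interior, and put $V(X)=\prod_{i<j}(x_j-x_i)$. Fix
$\theta=\beta/2>0$. Let $(w_1,\dots,w_N)$ have the Dirichlet distribution with
all parameters equal to $\theta$, and let $\La^N_{N-1}(X,dY)$ be the law of the
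ordered zeros of the polynomial $\sum_iw_i\prod_{k\ne i}(y-x_k)$. These zeros
interlace with $X$, which we write as $Y\prec X$. For $X\in\X^0(N)$ the
Dixon--Anderson formula \cite{And} says that
\begin{equation}\label{DA}
\La^N_{N-1}(X,dY)=\frac{\Gamma(N\theta)}{\Gamma(\theta)^N}\,
\frac{V(Y)}{V(X)^{2\theta-1}}\prod_{i,j}|x_i-y_j|^{\theta-1}\,
\mathbf 1_{Y\prec X}\,dY.
\end{equation}
We study the probability measure
$$
\nu_{X,K}:=\La^N_{N-1}\La^{N-1}_{N-2}\cdots\La^{K+1}_K(X,\,\cdot\,)
\quad\text{on }\X(K),\qquad 1\le K\le N-1.
$$
For $\beta=1,2,4$ it is the law of the spectrum of the $K\times K$ corner of a
real, complex or quaternionic Hermitian matrix drawn from the invariant measure
on the orbit with spectrum $X$; see \cite{Ner}. For general $\beta$ it is the
$K$th level of the orbital beta process \cite{Cue,AN}.

For $\beta=2$ and $X\in\X^0(N)$, Olshanski \cite[Theorem 3.3]{Ols} proved that
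$\nu_{X,K}$ has the density
\begin{equation}\label{Ols}
\prod_{i=1}^{K-1}\binom{N-K+i}{i}\cdot
\frac{V(A)\det[M(a_j;x_i,\dots,x_{N-K+i})]_{i,j=1}^K}
{\prod_{j-i\ge N-K+1}(x_j-x_i)},
\end{equation}
where $M$ is the B-spline of integral $1$ with the indicated knots.

\medskip
\noindent{\bf Main result.}
We remove the restriction $\beta=2$. Theorem \ref{thmA} gives the density of
$\nu_{X,K}$ for every $\beta>0$ and every $K$, in the form
$$
\mathrm{const}\cdot V(A)^\beta\int_{\X(K)}W(Z;X)\,R(Z,A)\,dZ .
$$
Here the constant is explicit, $W$ is a product of powers and sines, and $R$ is
a kernel that does not involve $X$. A B-spline is a divided difference of a
truncated power; in this formula $W$ replaces the divided difference and $R$
replaces the truncated power. For simple spectrum the integral converges
absolutely when $\theta<1$ and $(N-2K+2)\theta\ge2$, which includes real
symmetric matrices with $N\ge2K+2$ (Corollary \ref{real}). In the remaining
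cases it is defined by analytic continuation in two exponents, and we prove
that this continuation has no poles.

For even $\beta$, Theorem \ref{thmB} gives a finite formula. Let $B$ be the
B-spline whose knots are $x_1,\dots,x_N$, each taken $\beta/2$ times. The density
is then an explicit differential operator with polynomial coefficients applied
to $B(a_1)\cdots B(a_K)$. For example, the $2\times2$ corner of a quaternionic
matrix has the eigenvalue density
\begin{equation}\label{quat}
\frac{v^4\partial_1^2\partial_2^2+2s\,v^3\delta\,\partial_1\partial_2
+s(s+1)(v^2\delta^2-2v\delta)}{6(s+1)(s+2)}\;B(a_1)B(a_2),
\end{equation}
where $v=a_2-a_1$, $\delta=\partial_2-\partial_1$ and $s=2N-3$.

\medskip
\noindent{\bf Gelfand--Tsetlin polytopes.}
The kernels \eqref{DA} define a weight on the Gelfand--Tsetlin polytope with top
row $X$. The density of $\nu_{X,K}$ is the weighted volume of a slice of this
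polytope, of dimension $(N-K-1)(N+K)/2$. The weight is constant for $\beta=2$,
and the induction in \cite{Ols} depends on this. Theorem \ref{thmA} trades the
slice for the set of triangular arrays with only $K$ rows. In the new integral,
$N$ and $X$ enter through one exponent and through the characteristic
polynomial and the counting function of $X$.

\medskip
\noindent{\bf Earlier work.}
The case $K=1$ of \eqref{Ols} is due to Okounkov, see \cite[\S8]{OV}. Faraut
\cite{Far} surveyed the real and complex problems, rederived \eqref{Ols} by
Fourier analysis, and proved a Markov--Krein type formula. Zubov \cite{Zub}
obtained determinantal formulas for the adjoint orbits of types $B,C,D$; real
symmetric and quaternionic Hermitian matrices are not covered by that setting.
For $\beta\ne2$ and general $X$, the density formulas known to me, apart from
the defining integral, concern $K=N-1$, which is \eqref{DA}, and $K=1$, where
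$\nu_{X,1}$ is the law of a Dirichlet mean \cite{CR,Fou,DGPPZ}.

The closest result for intermediate $K$ is Onatski's \cite[Lemma 1]{Ona}; see
also \cite{PMC}. It concerns the Laplace transform: for integer $\beta$ with
$\beta(N-K+1)$ even, a spherical integral of rank $K$ is written as a $K$-fold
contour integral of a spherical integral of size $K$. Lemma \ref{moments} below
is his computation, stated for moments. The work of the present paper is to
pass from the moments to the density, for all $\beta$. Other borrowed ideas are
credited where they are used.

\section{Preliminaries}

Throughout, $1\le K<N$ and
\begin{gather*}
\rho:=(K-1)\theta,\qquad s:=(N-K+1)\theta-1=N\theta-1-\rho,\\
C_{N,K}:=\prod_{i=1}^K\frac{\Gamma(\theta)\,\Gamma((N-i+1)\theta)}{\Gamma(i\theta)}.
\end{gather*}
For a tuple $Z$, let $\Pi(Z)$ be the product of its coordinates, and let $Z-t$
be the result of subtracting $t$ from each of them.

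Let $P_\la$ be the Jack polynomial with Macdonald's parameter equal to
$1/\theta$. In $n$ variables put $\Phi_\la=P_\la/P_\la(1^n)$. The rule
$\Phi_{\la+1}=\Pi\,\Phi_\la$, where $1$ is added to every part, extends
$\Phi_\la$ to all weakly decreasing $\la\in\Z^n$. One has
$\Phi_\la(1/z_1,\dots,1/z_n)=\Phi_{\la^*}(z)$, with
$\la^*=(-\la_n,\dots,-\la_1)$. For $n=K$ we write
$\ell_i=\ell_i(\la):=\la_i+(K-i)\theta$, and for partitions $\la$ we put
$$
[u]_\la:=\prod_i\frac{\Gamma(u-(i-1)\theta+\la_i)}{\Gamma(u-(i-1)\theta)},
\qquad
r_\la(\sigma):=\prod_{i=1}^K\frac{\Gamma(\ell_i+1)}{\Gamma(\ell_i+1+\sigma)}.
$$

We use four groups of known facts. First \cite[VI.10]{Mac}, the ratio
$P_\la(1^n)/[n\theta]_\la$ does not depend on $n$, and there are constants
$q_\la>0$ such that
\begin{gather}
\prod_{i,j}(1-x_iu_j)^{-\theta}=\sum_\la q_\la P_\la(x)P_\la(u),\label{cauchy}\\
\int_{\mathbb T^K}P_\la\overline{P_\mu}\,|V|^{2\theta}
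=\delta_{\la\mu}\,\frac{\Gamma(1+K\theta)}{\Gamma(1+\theta)^K}\,
\frac{[K\theta]_\la}{q_\la\,[1+\rho]_\la},\label{torus}
\end{gather}
where the torus carries the Haar measure of mass $1$.

Second \cite[\S6]{OO}, for partitions $\la$ with fewer than $n$ nonzero parts,
\begin{equation}\label{link}
\int\La^n_{n-1}(X,dY)\,\Phi_\la(Y)=\Phi_\la(X).
\end{equation}

Third, let $\varepsilon=\partial_1+\dots+\partial_K$. For $\gamma\in\C$,
\begin{equation}\label{pieri}
\varepsilon(\Pi^\gamma\Phi_\la)=\Pi^\gamma\sum_{i=1}^K(\ell_i+\gamma)\,p_i\,
\Phi_{\la-e_i},\qquad p_i:=\prod_{j\ne i}\frac{\ell_i-\ell_j-\theta}{\ell_i-\ell_j}.
\end{equation}
Here $p_i=0$ whenever $\la-e_i$ fails to be weakly decreasing. The case
$\gamma=0$ is Lassalle's formula \cite{Las}, and the part linear in $\gamma$ is
the Pieri rule \cite[VI.6]{Mac} in the inverse variables.

Fourth, define an operator in $a_1,\dots,a_K$ by
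\begin{equation}\label{D}
D:=\frac1{V}\det\big[a_i^{j-1}\partial_i+(j-1)\theta\,a_i^{j-2}\big]_{i,j=1}^K.
\end{equation}
Then $\Pi^{1-\gamma}D\,\Pi^\gamma
=V^{-1}\det[a_i^{j-1}(a_i\partial_i+(j-1)\theta+\gamma)]$ is the Sekiguchi
operator, whose eigenvalues are known (\cite[VI.3, Example 3]{Mac}, \cite{OO}):
\begin{equation}\label{sek}
D(\Pi^\gamma\Phi_\la)=\prod_{i=1}^K(\ell_i+\gamma)\cdot\Pi^{\gamma-1}\Phi_\la.
\end{equation}

Now fix $X\in\X(N)$. For $\alpha\in\C$ and a symmetric polynomial $g$ in $K$
variables, put
\begin{equation}\label{L}
L_\alpha(g):=\frac1{K!}\oint\!\cdots\!\oint g(z)
\prod_{j<k}\Big(2-\frac{z_j}{z_k}-\frac{z_k}{z_j}\Big)^{\theta}
\prod_{i,j}\Big(1-\frac{x_i}{z_j}\Big)^{-\alpha}
\prod_j\frac{dz_j}{2\pi\ii z_j}.
\end{equation}
All the variables run over the same circle $|z|=r>\max|x_i|$, and all powers
have their principal values.

\begin{lemma}[cf.\ \cite{Ona}]\label{moments}
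For every partition $\la$ with at most $K$ nonzero parts,
$$
\int\Phi_\la\,d\nu_{X,K}=C_{N,K}\,r_\la(s)\,L_\theta(\Phi_\la).
$$
\end{lemma}

\begin{proof}
By \eqref{link} the left side is $\Phi_\la(X)$. The first product in \eqref{L}
equals $|V(z/r)|^{2\theta}$, so \eqref{cauchy} and \eqref{torus} give
$$
L_\theta(\Phi_\la)=c\,\frac{[K\theta]_\la}{[1+\rho]_\la}\frac{P_\la(X)}{P_\la(1^K)}
=c\,\frac{[N\theta]_\la}{[1+\rho]_\la}\,\Phi_\la(X),\qquad
c=\frac{\Gamma(1+K\theta)}{K!\,\Gamma(1+\theta)^K}.
$$
Finally, $[1+\rho]_\la/[N\theta]_\la=r_\la(s)/r_0(s)$ and
$c\,r_0(s)=1/C_{N,K}$.
\end{proof}

\section{Projections of orbital measures}

We first realize the multiplier $r_\la(\sigma)$ by a translation invariant
kernel. For $Z,A\in\X(K)$ and $\Re\sigma\ge1+\rho$, define $R_\sigma(Z,A)$ by
recursion on $K$. It is $0$ if $z_1\le a_1$. If $z_1>a_1$, it equals
$(z_1-a_1)^{\sigma-1}/\Gamma(\sigma)$ for $K=1$, while for $K\ge2$
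\begin{equation}\label{R}
R_\sigma(Z,A):=\frac{\Gamma(\theta)\,\Pi(Z-a_1)^{\sigma-1}}{\Gamma(K\theta)\Gamma(\sigma)}
\int\La^K_{K-1}(Z,dY)\,
\frac{R_{\sigma-\theta}(Y,(a_2,\dots,a_K))}{\Pi(Y-a_1)^{\sigma+\theta-1}}.
\end{equation}
By \eqref{DA}, for $Z\in\X^0(K)$ this is an integral of a product of powers of
differences over a part of the Gelfand--Tsetlin polytope with top row $Z$. It is
nonnegative for real $\sigma$. The constants displayed in the recursion multiply
to
$$
\kappa(\sigma):=\prod_{k=1}^K\frac{\Gamma(\theta)}{\Gamma(k\theta)\,\Gamma(\sigma-(k-1)\theta)}.
$$

For $Z=(1,\dots,1)$, part (ii) of the next proposition is a case of Kadell's
integral \cite{Kad}. Interpolating matrix beta integrals by integrals over
triangular arrays is Neretin's idea \cite{Ner}. Related constructions are
R\"osler's Riesz distributions \cite{Ros} and, at the elliptic level, Rains'
interpolation kernel \cite{Rai}.

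\begin{proposition}\label{kernel}
Let $\Re\sigma\ge1+\rho$.

{\rm(i)} $R_\sigma(Z,A)=0$ unless $z_j>a_j$ for all $j$, and in that case
$$
|R_\sigma(Z,A)|\le|\kappa(\sigma)|\,\Pi(Z-a_1)^{\Re\sigma-1-\rho}.
$$

{\rm(ii)} If $z_1>0$, $\gamma\ge0$, and $\la$ is a partition, then
\begin{multline*}
\int_{A\in\X(K),\,a_1>0}R_\sigma(Z,A)\,\Pi(A)^\gamma\Phi_\la(A)V(A)^{2\theta}dA\\
=\prod_{i=1}^K\frac{\Gamma(\ell_i+\gamma+1)}{\Gamma(\ell_i+\gamma+1+\sigma)}
\cdot\Pi(Z)^{\gamma+\sigma}\Phi_\la(Z).
\end{multline*}
\end{proposition}

\begin{proof}
We use induction on $K$. For $K=1$, (i) is clear and (ii) is Euler's beta
integral. Let $K\ge2$.

{\it Step\/} 1. The assertion about the support follows from
$z_{j+1}\ge y_j>a_{j+1}$. Replace all variables in \eqref{DA} by their inverses.
The statement that the total mass is $1$ becomes
$$
\int\La^K_{K-1}(Z,dY)\,\Pi(Y)^{-K\theta}=\Pi(Z)^{-\rho}\qquad(z_1>0),
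$$
which extends to multiple $z_j$ by continuity. By induction, and since
$a_1\le a_2$, the integrand in \eqref{R} is at most $\Pi(Y-a_1)^{-K\theta}$
times the constant of the previous level. This proves (i).

{\it Step\/} 2. It suffices to prove (ii) for $\gamma=0$. Indeed, the case
$\gamma=1,2,\dots$ then follows by shifting $\la$. After division by
$\Pi(Z)^\gamma$ both sides are bounded and holomorphic for $\Re\gamma>0$, because
$\Pi(A)\le\Pi(Z)$ on the support. Two such functions that agree at the positive
integers coincide.

{\it Step\/} 3. Define linear maps $T$ and $S$ on symmetric polynomials by
$T\Phi_\la=r_\la(\sigma)\Pi^\sigma\Phi_\la$ and
$$
Sf(Z)=\int_{0=a_1<a_2<\dots<a_K}R_\sigma(Z,A)f(A)V(A)^{2\theta}\,da_2\cdots da_K.
$$
We claim that $\varepsilon T-T\varepsilon=S$.

Apply \eqref{pieri} to compute $(\varepsilon T-T\varepsilon)\Phi_\la$. All terms
with $\ell_i\ne0$ cancel, since
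$\ell_i\,r_{\la-e_i}(\sigma)=(\ell_i+\sigma)r_\la(\sigma)$. If $\la_K>0$, the
result is $0$; also $S\Phi_\la=0$, because $\Pi$ divides $\Phi_\la$. If
$\la=(\mu,0)$, the term $i=K$ remains, and it equals
\begin{equation}\label{comm}
\frac1{\Gamma(\sigma)}\prod_{j<K}\frac{(\ell_j+\theta)\Gamma(\ell_j)}{\Gamma(\ell_j+1+\sigma)}
\cdot\Pi^{\sigma-1}\Phi_{(\mu+1,0)}.
\end{equation}
On the other hand, for $A=(0,A')$ the formula for $P_\mu(1^n)$ gives
$$
\Phi_\la(A)V(A)^{2\theta}=\frac{\Gamma(K\theta)}{\Gamma(\theta)}
\prod_{j<K}\frac{\Gamma(\ell_j)}{\Gamma(\ell_j+\theta)}\cdot
\Pi(A')^{2\theta}\Phi_\mu(A')V(A')^{2\theta}.
$$
By (ii) in $K-1$ variables with $\gamma=2\theta$, the integral of
$\Pi^{2\theta}\Phi_\mu V^{2\theta}$ against $R_{\sigma-\theta}(Y,\,\cdot\,)$ is
$$
\prod_{j<K}\frac{\Gamma(\ell_j+\theta+1)}{\Gamma(\ell_j+1+\sigma)}\cdot
\Pi(Y)^{\sigma+\theta}\Phi_\mu(Y).
$$
The denominator in \eqref{R} reduces the function of $Y$ to $\Phi_{\mu+1}(Y)$,
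and \eqref{link} turns it into $\Phi_{(\mu+1,0)}(Z)$. Collecting the constants,
we find that $S\Phi_\la$ equals \eqref{comm}. The claim is proved.

{\it Step\/} 4. Let $f_t(A)=f(A+t)$ and $h(t)=(Tf_t)(Z-t)$ for $0\le t\le z_1$.
Then $h(0)=Tf(Z)$, $h(z_1)=0$, and $h'(t)=-(Sf_t)(Z-t)$ by Step 3. By
translation invariance, $(Sf_t)(Z-t)$ is the integral of
$R_\sigma(Z,\,\cdot\,)fV^{2\theta}$ over the slice $a_1=t$. Integration in $t$
gives (ii) for $\gamma=0$.
\end{proof}

Put $n(z):=\#\{i:x_i>z\}$ and, for $Z\in\X(K)$,
\begin{gather}
W_\alpha(Z;X):=V(Z)^{2\theta}\prod_{j=1}^K
\frac{\sin\pi\big(\alpha\,n(z_j)-(K-j)\theta\big)}{\pi\prod_{i=1}^N|z_j-x_i|^{\alpha}},
\label{W}\\
J(A;\alpha,\sigma):=\int_{\X(K)}W_\alpha(Z;X)\,R_\sigma(Z,A)\,dZ.\label{J}
\end{gather}
The last sine vanishes for $z_K>x_N$, so only $Z\in[a_1,x_N]^K$ contributes. By
Proposition \ref{kernel}(i), the integral converges absolutely for
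\begin{equation}\label{dom}
\Re\alpha<1/m_X,\qquad\Re\sigma\ge1+\rho,
\end{equation}
where $m_X$ is the largest multiplicity in $X$. Let $\Omega_X$ be the set of
$A\in\X^0(K)$ with $a_j\ne x_i$ for all $i,j$.

\begin{theorem}\label{thmA}
Let $\theta>0$, $1\le K<N$ and $X\in\X(N)$. For $A\in\Omega_X$, the function
$J(A;\alpha,\sigma)$ extends to an entire function of $(\alpha,\sigma)\in\C^2$,
which is real analytic in $A$. On $\Omega_X$ the measure $\nu_{X,K}$ has the
density
\begin{equation}\label{main}
C_{N,K}\,V(A)^{2\theta}\,J\big(A;\,\theta,\,(N-K+1)\theta-1\big).
\end{equation}
\end{theorem}

If $X\in\X^0(N)$, then $\nu_{X,K}$ is absolutely continuous by \eqref{DA}, so
that \eqref{main} describes the whole measure.

\begin{proof}
Take $\varphi\in C_c^\infty(\Omega_X)$ and extend it symmetrically to $\R^K$.
The statement is translation invariant, so we may assume that all coordinates
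of $X$ and of the points of $\operatorname{supp}\varphi$ lie in an interval
$(\eta,b)$ with $\eta>0$. Steps 1--4 prove \eqref{main} after integration
against $\varphi$. Step 5 gives the pointwise statement.

{\it Step\/} 1. Let $Q=[0,b]^K$, let $\|\cdot\|$ be the maximum norm on $Q$, and
let $\mathscr S$ be the Fr\'echet space of smooth symmetric functions on $Q$.
Let $\mathscr P_d$ consist of the symmetric polynomials of degree at most $d$ in
each variable; it is spanned by the $\Phi_\la$ with $\la_1\le d$. A linear
functional on symmetric polynomials, or an operator preserving every
$\mathscr P_d$, will be called {\it tame\/} if its norm on $\mathscr P_d$ grows at
most polynomially in $d$.

Grouping the Chebyshev expansion of $g\in\mathscr S$ by the largest index gives
$g=\sum g_d$ with $g_d\in\mathscr P_d$, and each $\sup_d(1+d)^k\|g_d\|$ is a
continuous seminorm on $\mathscr S$. Conversely, by Markov's inequality, any
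series $\sum g_d$ with $g_d\in\mathscr P_d$ and rapidly decreasing norms
converges in $\mathscr S$. Hence tame maps extend continuously to $\mathscr S$.
If a family of tame maps is holomorphic in a parameter on each $\mathscr P_d$,
with locally uniform bounds, then the extended family is holomorphic and locally
equicontinuous.

{\it Step\/} 2. Define $U_\sigma\Phi_\la:=r_\la(\sigma)\Phi_\la$ for all
$\sigma\in\C$. For $\Re\sigma\ge1+\rho$ and $z_1>0$, Proposition \ref{kernel}
says that
\begin{equation}\label{U}
U_\sigma g(Z)=\Pi(Z)^{-\sigma}\int_{a_1>0}R_\sigma(Z,A)g(A)V(A)^{2\theta}dA.
\end{equation}
From \eqref{R} we have
$|R_\sigma/\kappa(\sigma)|\le R_{\Re\sigma}/\kappa(\Re\sigma)$. Together with
\eqref{U} for $g=1$, this gives $\|U_\sigma g\|\le\mathrm{const}\,\|g\|$.

For the other values of $\sigma$ we use the relation
$U_\sigma=\Pi^{-\sigma}D\,\Pi^{\sigma+1}U_{\sigma+1}$, a consequence of
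\eqref{sek}. The Sekiguchi operator is a differential operator with polynomial
coefficients followed by division by $V$. If a polynomial is divisible by
$a_i-a_j$, the quotient is an average of its derivative along a segment in $Q$.
So the Sekiguchi operator is tame by Markov's inequality. Therefore $U_\sigma$
is tame, locally uniformly in $\sigma\in\C$, and $U_\sigma\varphi$ is an entire
function with values in $\mathscr S$.

By continuity \eqref{U} holds for $g=\varphi$. Hence $U_\sigma\varphi$ vanishes
where $\min z_j\le\eta$: first for $\Re\sigma\ge1+\rho$, and then for all
$\sigma$ by analyticity.

{\it Step\/} 3. We turn to $L_\alpha$. The number $2-q-q^{-1}$ lies in
$(-\infty,0]$ only for real $q>0$. So the integrand in \eqref{L} is holomorphic
as long as the $z_j$ avoid $[0,b]$ and no two of them lie on one ray from the
origin. It tends to $0$ when two variables collide. By Stokes' formula, the
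circle may thus be deformed radially into any ellipse with foci $0$ and $b$.

Choose the ellipse whose semiaxes add up to $(1+1/d)b/2$. By Bernstein's
inequality, $|g|\le e^K\|g\|$ on the contour for $g\in\mathscr P_d$, and the
distance from the ellipse to $[0,b]$ is at least $\mathrm{const}\cdot d^{-2}$.
Hence $L_\alpha$ is tame, locally uniformly in $\alpha\in\C$.

We now show that, if $\Re\alpha<0$ and $g\in\mathscr S$ vanishes near the
coordinate hyperplanes, then
\begin{equation}\label{collapse}
L_\alpha(g)=\int_{\X(K)\cap Q}W_\alpha(Z;X)\,\Pi(Z)^{N\alpha-\rho-1}g(Z)\,dZ.
\end{equation}
Such a $g$ is divisible in $\mathscr S$ by any power of $\Pi$. By continuity it is
enough to treat $g=\Pi^kh$, where $h$ is a symmetric polynomial and
$k\ge\rho+1-N\Re\alpha$.

Order the variables in \eqref{L} by their arguments in $(-\pi,\pi)$. This
removes $1/K!$, and the integrand becomes
$$
(2\pi\ii)^{-K}g(z)\prod_{j<l}\Big(\frac{z_l-z_j}{\ii}\Big)^{2\theta}
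\prod_jz_j^{N\alpha-\rho-1}\prod_{i,j}(z_j-x_i)^{-\alpha},
$$
again with principal values. This is immediate on the circle. It persists under
the deformation, because $(z_l-z_j)/\ii$ never becomes negative. The integrand is
bounded, so we may shrink the ellipse to the two banks of $[0,b]$.

In the limit, the factor attached to a pair of points has the phase
$e^{\ii\pi\theta}$ if the left point of the pair is on the upper bank, and
$e^{-\ii\pi\theta}$ if it is on the lower bank. The bank of the right point does
not matter. Renumber the points from left to right, so that $z_j$ is the left
point of $K-j$ pairs, and put $\psi_j=\pi(\alpha n(z_j)-(K-j)\theta)$. With the
orientation included, $z_j$ contributes $e^{\ii\psi_j}$ on the lower bank and
$-e^{-\ii\psi_j}$ on the upper bank. The sum over the banks is
$\prod_j2\ii\sin\psi_j$, which proves \eqref{collapse}.

{\it Step\/} 4. Choose $\chi\in\mathscr S$ that vanishes near the coordinate
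hyperplanes and equals $1$ where $\min z_j\ge\eta$. By Steps 1--3,
$$
F_\varphi(\alpha,\sigma):=L_\alpha\big(\chi\,\Pi^{\sigma+1+\rho-N\alpha}\,U_\sigma\varphi\big)
$$
is entire, and $\chi U_\sigma\varphi=U_\sigma\varphi$. For $\Re\alpha<0$ and
$\Re\sigma\ge1+\rho$, formulas \eqref{U} and \eqref{collapse} and Fubini's
theorem give
\begin{equation}\label{weak}
F_\varphi(\alpha,\sigma)=\int_{\X(K)}J(A;\alpha,\sigma)\varphi(A)V(A)^{2\theta}dA.
\end{equation}
At $(\alpha,\sigma)=(\theta,s)$ the exponent of $\Pi$ is zero. Lemma
\ref{moments}, extended to $\mathscr S$ by continuity, yields
\begin{equation}\label{value}
\int\varphi\,d\nu_{X,K}=C_{N,K}L_\theta(U_s\varphi)=C_{N,K}F_\varphi(\theta,s).
\end{equation}

{\it Step\/} 5. It remains to continue $J$ for fixed $A$. We use the sector
decomposition of Hepp \cite{Hep}. Let $A$ vary in one connected component
$\Omega$ of $\Omega_X$. After \eqref{R} is unfolded, $J$ is an integral over
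$p=K(K+1)/2$ points of $[a_1,x_N]$. Split it according to the relative order of
these points and of the marked points $a_j,x_i$. On each contributing piece the
integrand is an entire function of $(\alpha,\sigma)$, made of $\kappa(\sigma)$
and the sines, times a product of powers of distances between points. The
exponents are affine in $(\alpha,\sigma)$.

In each interval between consecutive marked points, split further according to
which gap is the largest, and take as coordinates the ratios of the other gaps
to it. This gives $p$ ratios in $(0,1)$. Split once more according to their
order, and write them as $t_1,\ t_1t_2,\ \dots,\ t_1\cdots t_p$ with
$t\in(0,1)^p$. These monomials and $1$ are totally ordered by divisibility.
Hence every distance, being a sum of gaps, is a monomial in $t$ times a positive
analytic function on $[0,1]^p\times\Omega$. The same holds for the Jacobian.
Thus $J$ is a finite sum of integrals
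$$
\int_{[0,1]^p}t_1^{c_1-1}\cdots t_p^{c_p-1}\,h(t,A;\alpha,\sigma)\,dt,
$$
where the $c_k$ are affine functions of $(\alpha,\sigma)$, and $h$ is analytic in
$(t,A)$ and entire in $(\alpha,\sigma)$. On \eqref{dom} we have $\Re c_k>0$,
because each piece converges absolutely there even without the sines.

Integration by parts shows that such an integral becomes entire after division
by $\prod_k\Gamma(c_k)$. So there is an entire function
$\omega(\alpha,\sigma)\not\equiv0$, independent of $A$, such that $G:=\omega J$
is entire in $(\alpha,\sigma)$ and analytic in $A$. By \eqref{weak},
$$
\int G\varphi V^{2\theta}dA=\omega F_\varphi\quad\text{on }\C^2,
\qquad\varphi\in C_c^\infty(\Omega).
$$

Given $\xi_0\in\C^2$, choose $v\in\C^2$ such that $\omega(\xi+\zeta v)\ne0$ for
$|\zeta|=1$ and all $\xi$ near $\xi_0$. Let $\widetilde J(A;\xi)$ be the mean of
$(G/\omega)(A;\xi+\zeta v)$ over $|\zeta|=1$. It is holomorphic in $\xi$ and
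analytic in $A$. The mean value property of the entire function $F_\varphi$
gives $\int\widetilde J\varphi V^{2\theta}dA=F_\varphi(\xi)$ for all $\varphi$.
This identity determines $\widetilde J$, so the local definitions agree with
each other and with $J$. Thus $J$ is entire, \eqref{weak} holds on all of
$\C^2$, and \eqref{value} becomes \eqref{main}.
\end{proof}

For real matrices the kernel $R$ has a matrix form. For a symmetric matrix $H$,
let $|H|_+^c$ be $(\det H)^c$ if $H$ is positive definite and $0$ otherwise. We
identify tuples with diagonal matrices.

\begin{corollary}\label{real}
Let $\beta=1$, $X\in\X^0(N)$ and $N\ge2K+2$. Then $\nu_{X,K}$ has the density
\begin{multline*}
\frac{C_{N,K}\,\kappa(s)}{\pi^K}\,V(A)\int_{\X(K)}
\prod_{j=1}^K\frac{\sin\frac\pi2(n(z_j)-K+j)}{\prod_i|z_j-x_i|^{1/2}}\\
\times\int_{O(K)}|Z-uAu^{-1}|_+^{N/2-K-1}\,du\;V(Z)\,dZ,
\end{multline*}
where $du$ is the normalized Haar measure. The integral converges absolutely,
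and each sine equals $0$ or $\pm1$.
\end{corollary}

\begin{proof}
The point $(\frac12,s)$ satisfies \eqref{dom}. So it suffices to show that, for
each $Z$ and almost all $A$, the kernel $R_s(Z,A)$ equals
$$
R'(Z,A):=\kappa(s)\int_{O(K)}|Z-uAu^{-1}|_+^{s-1-\rho}du.
$$
Let $z_1>0$. Up to factors independent of $Z$ and $\la$, the integral of
$R'\Phi_\la V$ over $\{a_1>0\}$ equals
$\int_{0<H<Z}\det(Z-H)^{s-1-\rho}\Phi_\la(H)\,dH$, and hence
$r_\la(s)\Pi(Z)^s\Phi_\la(Z)$, by the matrix beta integral
\cite[Theorem 7.2.10]{Mui}. For $Z=(1,\dots,1)$ and $\la=0$, Selberg's integral
$$
\int_{0<a_1<\dots<a_K<1}\prod_j(1-a_j)^{s-1-\rho}\,V(A)^{2\theta}dA=r_0(s)/\kappa(s)
$$
shows that the overall factor is $1$. By Proposition \ref{kernel}(ii), $R'V$ and
$R_sV$ have the same symmetric moments on $\{a_1>0\}$. Their supports there are
bounded, so they agree almost everywhere on that set. Translation invariance
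removes the positivity conditions.
\end{proof}

\section{Even $\beta$ and splines}

In this section $\theta$ is a positive integer, so that $\rho$ and $s$ are
integers too. We use only the material of Section 2.

Let $B$ be the law of $\sum w_ix_i$, with the Dirichlet weights of Section 1.
Unless all $x_i$ coincide, it has as density the B-spline with the $N\theta$
knots obtained by repeating each $x_i$ exactly $\theta$ times \cite{CS}. The
Hermite--Genocchi formula states that, for polynomials $h$,
\begin{equation}\label{HG}
\int h^{(N\theta-1)}\,dB=\frac{\Gamma(N\theta)}{2\pi\ii}\oint\frac{h(z)\,dz}{\prod_i(z-x_i)^\theta}.
\end{equation}
For $X\in\X^0(N)$, the function $B(a)$ is piecewise polynomial and of class
$C^{(N-1)\theta-2}$. As usual, $C^{-1}$ means piecewise continuous.

Put $\Delta:=\partial_1\cdots\partial_K$. The operator $D$ of \eqref{D} commutes
with permutations, has order $1$ in each variable, and differs from $\Delta$ by
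terms of total order less than $K$. We shall see that the formal expression
$D^{-s}\Delta^{N\theta-1}$ is a differential operator.

The formal transpose is denoted by a superscript $t$. In the next lemma, part
(ii) is a form of the regularity at integer coupling familiar from the work of
Chalykh and Veselov \cite{CV}. Identity \eqref{bol} is the analogue of Bol's
identity in one variable.

\begin{lemma}\label{div}
Let $n\ge0$.

{\rm(i)} $(D^n)^tV^{2\theta}=(-1)^{nK}V^{2\theta}D^n$.

{\rm(ii)} The operator $V^{2\theta}D^n$ has polynomial coefficients.

{\rm(iii)} If $n>\rho$, then $D^n$ is divisible on the right by $\Delta^{n-\rho}$.
\end{lemma}

\begin{proof}
The elementary symmetric functions are local coordinates away from the
diagonals. So a differential operator with rational coefficients is determined
by its action on symmetric polynomials. Note also that
$\ell_i(\la^*)=\rho-\ell_{K+1-i}(\la)$, and that
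\begin{equation}\label{Vtorus}
V(z)^{2\theta}=(-1)^{\theta K(K-1)/2}\,\Pi(z)^\rho
\prod_{j<k}\Big(2-\frac{z_j}{z_k}-\frac{z_k}{z_j}\Big)^\theta.
\end{equation}

(i) It is enough to take $n=1$. Then $G:=V^{2\theta}D$ has polynomial
coefficients. Let $\operatorname{Res}$ denote the coefficient of $\Pi^{-1}$ in a
Laurent polynomial. By \eqref{sek}, $\operatorname{Res}(\Phi_\mu\,G\Phi_\la)$ is
$\prod\ell_i(\la)$ times the constant term of $V^{2\theta}\Phi_\la\Phi_\mu$. By
\eqref{Vtorus} and \eqref{torus}, this constant term vanishes unless
$\la+\rho=\mu^*$, that is, unless $\ell_i(\la)=-\ell_{K+1-i}(\mu)$ for all $i$.
Hence
$$
\operatorname{Res}(f\,G^tg)=\operatorname{Res}(g\,Gf)=(-1)^K\operatorname{Res}(f\,Gg)
$$
for all symmetric Laurent polynomials $f,g$. The pairing
$\operatorname{Res}(fg)$ is nondegenerate on them, so $G^t=(-1)^KG$.

(ii) Now let $G=V^{2\theta}D^n$. Work near a real point of the hyperplane
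$a_1=a_2$ that lies on no other diagonal, in the coordinates $u=a_1-a_2$ and
$y=(a_1+a_2,a_3,\dots,a_K)$. Call a function regular if it is holomorphic in $u$
on a small disc and smooth in real $y$.

If $f$ is regular and even in $u$, then $Df$ is even and has at most a simple
pole, so it is regular. Hence $Gf$ is regular. Next let $f$ be regular and odd,
and take $g=u^{2k}\psi(y)$ with $k\ge0$ and a test function $\psi$. By (i),
$$
\int\!\oint g\,Gf\,du\,dy=\pm\int\!\oint f\,Gg\,du\,dy=0.
$$
So the odd function $Gf$ has no term $u^{-2k-1}$, and it is regular as well. By
symmetry, $G$ sends polynomials to rational functions without poles. An operator
that preserves polynomials has polynomial coefficients.

(iii) Let $(\iota g)(a)=g(1/a_1,\dots,1/a_K)$. Then
\begin{equation}\label{bol}
\iota\,D^n\,\Pi^{n-1-\rho}\,\iota=(-1)^{nK}\,\Pi^{n+1+\rho}D^n,
\end{equation}
because by \eqref{sek} both sides send $\Phi_\la$ to
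$\prod_i\prod_{k=0}^{n-1}(k-\ell_i)\cdot\Pi^{1+\rho}\Phi_\la$.

Let $g$ be a monomial of degree less than $n-\rho$ in $a_1$, and fix generic
$a_2,\dots,a_K$. The function $\Pi^{n-1-\rho}\iota g$ is regular at $a_1=0$. So
\eqref{bol} gives $D^ng=O(a_1^{-n-1-\rho})$ as $a_1\to\infty$. Since
$V^{2\theta}$ has degree $2\rho$ in $a_1$, the function $V^{2\theta}D^ng$ tends
to $0$. It is a polynomial by (ii), and so it vanishes.

Write $D^n$ with the derivatives on the right. Induction on $k$ now shows that
it has no terms of order exactly $k$ in $\partial_1$ for $k<n-\rho$. The same
applies to the other variables.
\end{proof}

By the lemma, $D^n\Delta^{\rho-n}$ is a well-defined differential operator for
every $n\ge0$; for $n>\rho$ it means the right quotient. It has order at most
$\rho$ in each variable, and its coefficients become polynomials after
multiplication by $V^{2\theta}$. The same is then true of
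\begin{equation}\label{E}
F_k:=\sum_{n=0}^k(-1)^{k-n}\binom kn D^n\Delta^{\rho-n},\qquad
E_m:=\sum_{k=0}^{K\rho}\binom{-m}{k}F_k.
\end{equation}
The operators $F_k$ depend only on $K$ and $\theta$.

\begin{theorem}\label{thmB}
Let $\theta$ be a positive integer, $1\le K<N$, $X\in\X^0(N)$, and
$s=(N-K+1)\theta-1$. Then $\nu_{X,K}$ has the density
\begin{equation}\label{even}
(-1)^{\theta K(K-1)/2}\,\frac{C_{N,K}}{\Gamma(N\theta)^K}\,
\big(V^{2\theta}E_s\big)\big[B(a_1)\cdots B(a_K)\big].
\end{equation}
The symmetric extension of the density to $\R^K$ is of class
$C^{(N-K)\theta-2}$, and it is a polynomial on each box cut out by the
hyperplanes $a_j=x_i$.

For arbitrary $X\in\X(N)$, the expression \eqref{even}, read as a distribution
on $\R^K$, is the sum of the $K!$ images of $\nu_{X,K}$ under permutations of
the coordinates.
\end{theorem}

\begin{proof}
{\it Step\/} 1. We show that
\begin{equation}\label{factor}
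D^sE_s=\Delta^{N\theta-1}.
\end{equation}
From \eqref{E} we get $F_0=\Delta^\rho$ and $F_{k+1}\Delta=DF_k-F_k\Delta$.
Since $D$ and $\Delta$ have the same principal symbol, the total order drops by
at least one in passing from $F_k$ to $F_{k+1}$. Hence $F_k=0$ for $k>K\rho$.
Pascal's rule now gives
$$
DE_m=\sum_k\binom{-m}k(F_k+F_{k+1})\Delta=E_{m-1}\Delta.
$$
As $E_0=\Delta^\rho$ and $\rho+s=N\theta-1$, this proves \eqref{factor}.

{\it Step\/} 2. By Lemma \ref{div}(i) and \eqref{factor},
\begin{equation}\label{transp}
(V^{2\theta}E_s)^tD^s=(-1)^{sK}(D^sE_s)^t\,V^{2\theta}=\Delta^{N\theta-1}V^{2\theta}.
\end{equation}
The sign disappears because $K\rho=\theta K(K-1)$ is even.

Let $X\in\X(N)$ be arbitrary and put $\tau=(V^{2\theta}E_s)B^{\otimes K}$. This
is a symmetric distribution with compact support. By \eqref{sek} we have
$\Phi_\la=r_\la(s)D^s(\Pi^s\Phi_\la)$. Using in turn \eqref{transp}, formula
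\eqref{HG} in each variable, and \eqref{Vtorus}, we obtain
\begin{align*}
\langle\tau,\Phi_\la\rangle
&=r_\la(s)\int\Delta^{N\theta-1}\big(V^{2\theta}\Pi^s\Phi_\la\big)\,dB^{\otimes K}\\
&=r_\la(s)\,\Gamma(N\theta)^K\oint\!\cdots\!\oint
\frac{V(z)^{2\theta}\Pi(z)^s\Phi_\la(z)}{\prod_{i,j}(z_j-x_i)^\theta}
\prod_j\frac{dz_j}{2\pi\ii}\\
&=(-1)^{\theta K(K-1)/2}\,K!\,\Gamma(N\theta)^K\,r_\la(s)L_\theta(\Phi_\la).
\end{align*}
By Lemma \ref{moments}, the distribution \eqref{even} therefore takes the value
$K!\int\Phi_\la\,d\nu_{X,K}$ on $\Phi_\la$. A symmetric distribution with compact
support is determined by its values on symmetric polynomials. This proves the
last assertion of the theorem.

{\it Step\/} 3. Let $X\in\X^0(N)$. Formula \eqref{even} involves only
derivatives of $B$ of order at most $\rho$, with polynomial coefficients. These
derivatives are piecewise polynomial functions of class
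$C^{(N-1)\theta-2-\rho}=C^{(N-K)\theta-2}$. They contain no point masses, since
$(N-K)\theta-2\ge-1$. The other assertions follow.
\end{proof}

\begin{remark}
For $K=2$, in the notation of \eqref{quat}, we have $D=\Delta-\theta v^{-1}\delta$.
If $\theta=2$, the recursion of Step 1 gives
$$
F_0=\Delta^2,\quad F_1=-2v^{-1}\delta\Delta,\quad
F_2=2v^{-2}\delta^2-4v^{-3}\delta,\quad F_3=0,
$$
and \eqref{even} becomes \eqref{quat}.
\end{remark}

\begin{remark}
Let us recover \eqref{Ols}. For $\theta=1$ we have $VD=\Delta V$ and $s=N-K$.
The function $h=VE_s[B(a_1)\cdots B(a_K)]$ is skew-symmetric and compactly
supported, and \eqref{factor} gives
$$
\Delta^{N-K}h=V(A)\prod_jB^{(N-1)}(a_j).
$$
The right side is a combination of point masses on $\{x_1,\dots,x_N\}^K$.

Let $\Sigma$ be the space of compactly supported functions of one variable whose
$(N-K)$th derivative is a combination of point masses at the $x_i$. It follows
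that $h$ lies in the $K$th exterior power of $\Sigma$. The space $\Sigma$ has
dimension $K$, with the basis $M(a;x_i,\dots,x_{N-K+i})$, $i=1,\dots,K$. So $h$
is proportional to the determinant in \eqref{Ols}, and the constant is fixed by
the total mass.
\end{remark}

\end{document}
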